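\documentclass[11pt,letterpaper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}

\begin{document}

\title[A short proof of a realization theorem]{A short proof of a realization theorem for mapping degree sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costoya, Mu\~noz, Valverde-Morales and Viruel proved that the product of a mapping degree set with a finite set containing $0$, or with an iterated sum and product of additive submonoids of $\Z$, is a mapping degree set. We give a short, self-contained proof of their theorem. The sets built from submonoids are realized by maps to products of complex projective spaces, through a computation with cohomology classes of degree two. The finite sets are realized by surgery on circles in a connected sum. As a by-product, all the sets built from submonoids are realized by simply connected manifolds.
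\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, a manifold is closed, oriented and connected. Two manifolds $M$ and $N$ of equal dimension determine the \emph{mapping degree set}
$$
D(M,N)=\{\deg(f)\mid f\colon M\to N\}\subset\Z,
$$
and the subsets of $\Z$ of this form are called \emph{realizable}.

Neofytidis, Wang, and Wang \cite{NWW} showed that most subsets of $\Z$ containing $0$ are not realizable, and asked what happens for finite sets and for arithmetic progressions. Costoya, Mu\~noz, and Viruel \cite{CMV} settled the finite case. More recently, Costoya, Mu\~noz, Valverde-Morales, and Viruel \cite{CMVV} realized many infinite sets, in a way that is compatible with products of manifolds.

To state their result, write $A+B=\{a+b\mid a\in A,\,b\in B\}$ and $A\cdot B=\{ab\mid a\in A,\,b\in B\}$. Let $\mathcal C$ be the smallest class of subsets of $\Z$ that contains the additive submonoids and is closed under these two operations. Let $\mathcal F$ consist of the finite sets $A\subset\Z$ with $0\in A$. The purpose of this note is to give a simpler proof of the following theorem.

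\begin{thmx}[{\cite{CMVV}}]\label{thm:main}
For every $A\in\mathcal C\cup\mathcal F$ and all manifolds $M_1,M_2$ of equal dimension, there are manifolds $N_1,N_2$ satisfying:
\begin{enumerate}
\item $D(N_1,N_2)=A$;
\item $D(M_1\times N_1,M_2\times N_2)=D(M_1,M_2)\cdot A$.
\end{enumerate}
\end{thmx}

The proof is assembled in Section~\ref{sec:proof}. It also gives the following statement, which does not come out of the construction in \cite{CMVV}. Realization by simply connected manifolds was proposed as a problem at the end of the introduction of \cite{NWW}.

\begin{corx}\label{cor:sc}
For $A\in\mathcal C$, the manifolds $N_1,N_2$ in Theorem~\ref{thm:main} can be taken simply connected, and depending only on $A$ and $\dim M_1$.
\end{corx}

The proof in \cite{CMVV} works with targets that are not dominated by products. It needs M\"ullner's mapping tori and an analysis of their self-maps, the results of Kotschick and L\"oh on groups not presentable by products, and a product theorem that rests on Thom's realization of homology classes. For $\mathcal F$ it also invokes the main theorem of \cite{CMV}. We use none of these results, and rely instead on two observations.

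For $\mathcal C$, the target is a product of complex projective spaces. A map to $\CP^n$ gives a class $x$ of degree two with $x^{n+1}=0$, and for our domains this equation alone keeps $M_1$ from contributing to $x^n$. For $\mathcal F$, we take a connected sum of copies of one aspherical manifold, arranged in blocks, and use surgery to make the fundamental groups of different blocks commute. Then at most one block contributes to the degree of a given map. Apart from textbook topology, the only inputs are the Hilbert--Waring theorem and the Lefschetz hyperplane theorem.

From \cite{CMVV} we keep the reduction to the sets $d\,\Z_{\ge0}$, the combination of connected sums with the Hilbert--Waring theorem, and the plan of realizing sums by connected sums and products by products. Computing degrees from cup products is classical; see \cite{DW}, and see \cite[Theorem~5.1]{Bar} for a realization of $\Z_{\ge0}$ by connected sums of copies of $\CP^2$. Other debts are recorded where they occur.

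\section{Submonoids of $\Z$ and a product formula}\label{sec:prelim}

This section collects two elementary facts. The first is well known, and appears as \cite[Proposition~2.1]{CMVV}.

\begin{lemma}\label{lem:monoid}
Every additive submonoid $A$ of $\Z$ is a finite sum of sets $d\,\Z_{\ge0}$ with $d\in\Z$.
\end{lemma}

\begin{proof}
We must show that $A$ is finitely generated. If $A^+=A\cap\Z_{\ge0}$ contains some $d>0$, it is generated by $d$ together with its least element in each residue class modulo $d$ that it meets. The same argument applies to $A^-=A\cap\Z_{\le0}$, and $A=A^++A^-$.
\end{proof}

Cohomology has rational coefficients unless stated otherwise, and a class is \emph{integral} if it comes from integral cohomology. We write $\omega_X$ for the cohomological fundamental class of a manifold $X$. We regard $H^*(M)$ and $H^*(X)$ as subrings of $H^*(M\times X)$, and write $w|_M$ for the restriction of $w\in H^*(M\times X)$ to a slice $M\times\{\mathrm{pt}\}$. Since $\omega_X$ annihilates the classes of positive degree of $X$, the K\"unneth formula gives
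\begin{equation}\label{eq:slice}
w\,\omega_X=(w|_M)\,\omega_X .
\end{equation}

Call a pair $(N_1,N_2)$ of manifolds of equal dimension \emph{independent of $M$} if $f^*\omega_{N_2}\in H^*(N_1)$ for every map $f\colon M\times N_1\to N_2$. The next lemma is the last step in the proofs of the product theorems of \cite{Neo,NWW,CMVV}, and it is the only part of them that we need.

\begin{lemma}\label{lem:product}
If $\dim M_1=\dim M_2$ and $(N_1,N_2)$ is independent of $M_1$, then
$$
D(M_1\times N_1,M_2\times N_2)=D(M_1,M_2)\cdot D(N_1,N_2).
$$
\end{lemma}

\begin{proof}
Products of maps give the inclusion $\supset$. Conversely, let $f=(f_1,f_2)\colon M_1\times N_1\to M_2\times N_2$. Let $a$ be the degree of $f_1$ on a slice $M_1$, and $b$ the degree of $f_2$ on a slice $N_1$. By independence $f_2^*\omega_{N_2}=b\,\omega_{N_1}$. By \eqref{eq:slice},
$$
f^*(\omega_{M_2}\omega_{N_2})=b\,(f_1^*\omega_{M_2})\,\omega_{N_1}=ab\,\omega_{M_1}\omega_{N_1},
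$$
so $\deg(f)=ab$.
\end{proof}

\section{Realization of sums and products of submonoids}\label{sec:C}

In this section we treat the class $\mathcal C$. For an even integer $n\ge4$ and for $k\ge1$, put
$$
n_j=2^{j-1}n,\qquad P_{n,k}=\CP^{n_1}\times\dots\times\CP^{n_k}.
$$
An \emph{$(n,k)$-model} of a set $A\subset\Z$ is a simply connected smooth manifold $X$, of dimension $\dim P_{n,k}=2n(2^k-1)$, with the following properties:
\begin{enumerate}[(a)]
\item $A\subset D(X,P_{n,k})$;
\item if $M$ is a manifold with $\dim M<2n$, and $x_1,\dots,x_k\in H^2(M\times X)$ are integral classes with $x_j^{n_j+1}=0$ for all $j$, then
$$
x_1^{n_1}\cdots x_k^{n_k}=a\,\omega_X\quad\text{for some }a\in A.
$$
\end{enumerate}

\subsection{Models of $d\,\Z_{\ge0}$}
The Hilbert--Waring theorem \cite{Hil} states that for each $n\geq 1$ there is an $s$ such that every non-negative integer is a sum of $s$ $n$-th powers of non-negative integers.

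For $d\ne0$, let $V_d\subset\CP^{n+1}$ be a smooth hypersurface of degree $|d|$. Give it the complex orientation if $d>0$, and the opposite one if $d<0$. By the Lefschetz hyperplane theorem \cite[\S7]{MilMorse}, the pair $(\CP^{n+1},V_d)$ is $n$-connected. Hence $V_d$ is simply connected, and $H^2(V_d;\Z)\cong\Z$ is generated by the hyperplane class $h$, which satisfies $h^n=d\,\omega_{V_d}$.

\begin{lemma}\label{lem:base}
For every $d\in\Z$ and every even $n\ge4$, the set $d\,\Z_{\ge0}$ has an $(n,1)$-model.
\end{lemma}

\begin{proof}
If $d=0$, let $X=S^{2n}$. Otherwise let $X$ be the connected sum of $s$ copies of $V_d$. Then $H^2(X;\Z)$ has a basis $h_1,\dots,h_s$, and
$$
(t_1h_1+\dots+t_sh_s)^n=d\,(t_1^n+\dots+t_s^n)\,\omega_X .
$$
Recall that $n$ is even. In both cases, as $v$ runs over $H^2(X;\Z)$, the number $\langle v^n,[X]\rangle$ runs exactly over $d\,\Z_{\ge0}$, and it vanishes only for $v=0$.

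Each such $v$ is classified by a map $X\to\CP^\infty$, which can be deformed into the $2n$-skeleton $\CP^n$. The resulting map has degree $\langle v^n,[X]\rangle$. This proves (a).

For (b), let $x\in H^2(M\times X)$ be integral with $x^{n+1}=0$. Since $H^1(X)=0$, we have $x=u+v$, where $u\in H^2(M)$ and $v=x|_X$ is integral. If $v=0$, then $x^n=u^n=0$, because $\dim M<2n$. If $v\ne0$, then $v^n\ne0$. The component of $x^{n+1}$ in $H^2(M)\otimes H^{2n}(X)$ is $(n+1)\,u\,v^n$, so $u=0$ and $x^n=v^n$. Either way, $x^n=a\,\omega_X$ with $a\in d\,\Z_{\ge0}$.
\end{proof}

\subsection{Stability under products and sums}
We now show that models can be multiplied and added.

\begin{lemma}\label{lem:times}
If $X$ is an $(n,k)$-model of $A$ and $Y$ is a $(2^kn,l)$-model of $B$, then $X\times Y$ is an $(n,k+l)$-model of $A\cdot B$.
\end{lemma}

\begin{proof}
Since $P_{n,k+l}=P_{n,k}\times P_{2^kn,l}$, products of maps give (a). Let $M$ and $x_1,\dots,x_{k+l}\in H^2(M\times X\times Y)$ be as in (b). As $\dim(M\times X)<2\cdot2^kn$, property (b) for $Y$ gives $\prod_{j>k}x_j^{n_j}=b\,\omega_Y$ with $b\in B$. By \eqref{eq:slice} and property (b) for $X$,
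$$
\prod_{j=1}^{k+l}x_j^{n_j}=b\,\Bigl(\prod_{j=1}^k(x_j|_{M\times X})^{n_j}\Bigr)\,\omega_Y=ab\,\omega_X\omega_Y
$$
for some $a\in A$.
\end{proof}

\begin{lemma}\label{lem:plus}
Let $k\ge2$. If $X$ and $Y$ are $(n,k)$-models of $A$ and $B$, then $X\#Y$ is an $(n,k)$-model of $A+B$.
\end{lemma}

\begin{proof}
Let $q\colon X\#Y\to X\vee Y$ collapse the connecting sphere. Given based maps $f$ and $g$ from $X$ and $Y$ to $P_{n,k}$, the map $(f\vee g)\circ q$ has degree $\deg(f)+\deg(g)$. This proves (a).

Let $m=\dim X$. Up to homotopy, $X\vee Y$ is $X\#Y$ with an $m$-cell attached. Hence
$$
\mathrm{id}\times q\colon M\times(X\#Y)\to M\times(X\vee Y)
$$
induces isomorphisms in integral and rational cohomology in degrees at most $m-2$. Since $k\ge2$, we have $2n_j+2\le m-2$ for all $j$. So classes $x_j$ as in (b) are pullbacks of integral classes $y_j\in H^2(M\times(X\vee Y))$ with $y_j^{n_j+1}=0$.

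By (b) for $X$ and for $Y$, the class $\prod y_j^{n_j}$ restricts to $a\,\omega_X$ on $M\times X$ and to $b\,\omega_Y$ on $M\times Y$, with $a\in A$ and $b\in B$. A class in $H^*(M)\otimes H^*(X\vee Y)$ is determined by these two restrictions, so $\prod y_j^{n_j}=a\,\omega_X+b\,\omega_Y$. Pulling back gives $\prod x_j^{n_j}=(a+b)\,\omega_{X\#Y}$.
\end{proof}

\begin{proposition}\label{prop:C}
For each $A\in\mathcal C$ there is a $k_0$ such that $A$ has an $(n,k)$-model for all $k\ge k_0$ and all even $n\ge4$.
\end{proposition}

\begin{proof}
Since $d\,\Z_{\ge0}\cdot\Z_{\ge0}=d\,\Z_{\ge0}$, Lemmas~\ref{lem:base} and~\ref{lem:times} prove the statement for $d\,\Z_{\ge0}$, with $k_0=1$. By Lemmas~\ref{lem:times} and~\ref{lem:plus}, the statement passes to products and sums. By Lemma~\ref{lem:monoid}, it therefore holds throughout $\mathcal C$.
\end{proof}

\section{Realization of finite sets}\label{sec:F}

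We turn to the class $\mathcal F$. We first describe the target, and then build the domain from copies of it. We use repeatedly that $f^*\omega_Y=0$ whenever a map $f$ to a manifold $Y$ has image of infinite index in $\pi_1(Y)$. Indeed, such a map lifts to a non-compact covering of $Y$.

\subsection{The manifolds $E_g$}
Let $\Sigma_g$ be the surface of genus $g\ge2$, and let $S=\pi_1(\Sigma_g)$. Centralizers of non-trivial elements of $S$ are cyclic. A subgroup of finite index in $S$ is a surface group of genus at least $g$, so it is non-abelian and needs at least $2g$ generators. Every self-map of $\Sigma_g$ has degree $0$ or $\pm1$ \cite{Kne}.

Let $E_g$ be the principal circle bundle over $\Sigma_g$ with Euler number $1$. It is aspherical, and its fundamental group is a central extension
\begin{equation}\label{eq:ext}
1\longrightarrow\Z\longrightarrow\pi_1(E_g)\longrightarrow S\longrightarrow1,
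\end{equation}
whose class $e$ generates $H^2(S;\Z)$.

Part (1) of the next lemma is a special case of \cite[Lemma~3.4]{NWW}. Part (2) is a form of the fact that $E_g$ is not dominated by products \cite{Wang,KN}, and it uses commuting subgroups in the manner of \cite{KL}. We prove both directly.

\begin{lemma}\label{lem:E}
The manifold $E=E_g$ has the following properties.
\begin{enumerate}
\item $D(E,E)=\{0,1\}$.
\item If $M$ and $X$ are manifolds and $\pi_1(M)$ is generated by fewer than $2g$ elements, then $f^*\omega_E\in H^*(X)$ for every map $f\colon M\times X\to E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\colon E\to E$ have non-zero degree. The image of $f_*(\Z)$ in $S$ is centralized by a subgroup of finite index, so it is trivial. Thus $f_*$ is an endomorphism of the extension \eqref{eq:ext}. It acts on $\Z$ as multiplication by some $l$, and on $H^2(S;\Z)$ as multiplication by some $k\in\{0,\pm1\}$. Naturality of the extension class gives $ke=le$, so $k=l$. The spectral sequence of \eqref{eq:ext} gives a natural isomorphism $H^3(E;\Z)\cong H^2(S;H^1(\Z;\Z))$. Hence $\deg(f)=kl=k^2=1$. The identity and a constant map realize $1$ and $0$.

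(2) Let $P$ and $Q$ be the images of $\pi_1(M)$ and $\pi_1(X)$ in $S$. They commute with each other. Suppose first that $P\ne1$. Then either $Q=1$, or both $P$ and $Q$ are cyclic. In both cases $PQ$ is generated by fewer than $2g$ elements, so it has infinite index in $S$, and $f^*\omega_E=0$.

Suppose now that $P=1$. Then $f_*$ maps $\pi_1(M)$ to the fibre subgroup $\Z$, and this homomorphism is induced by a based map $\alpha\colon M\to S^1$. Let $\mu\colon S^1\times E\to E$ be the circle action. The maps $f$ and $\mu\circ(\alpha\times f|_X)$ agree on fundamental groups, so they are homotopic. It remains to see that $\mu^*\omega_E\in H^*(E)$.

Let $\theta$ be the invariant $1$-form on $S^1$ of integral $1$, and let $\eta$ be a connection form on $E$ that restricts to $\theta$ on the fibres. Since the Euler number is $1$, the form $\eta\wedge d\eta$ represents $\pm\omega_E$. As $\mu^*\eta=\theta+\eta$, we obtain
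$$
\mu^*(\eta\wedge d\eta)=\eta\wedge d\eta-d(\theta\wedge\eta),
$$
which proves the claim.
\end{proof}

\subsection{The surgery construction}
Put $Y_g=E_g\times E_{g+1}$, an aspherical $6$-manifold. The group $\pi_1(E_g)$ is generated by $2g+1<2(g+1)$ elements. Therefore Lemmas~\ref{lem:E} and~\ref{lem:product} give
\begin{equation}\label{eq:Y}
D(Y_g,Y_g)=\{0,1\}.
\end{equation}

\begin{proposition}\label{prop:F}
For every $A\in\mathcal F$ and every $g\ge2$, there is a $6$-manifold $X$ with $D(X,Y_g)=A$.
\end{proposition}

\begin{proof}
For $A=\{0\}$ take $X=S^6$. Otherwise write $A=\{0,a_1,\dots,a_r\}$ with all $a_i\ne0$. Put $Y=Y_g$, and let $\iota_i\colon Y\to Y^r$ be the based inclusion of the $i$-th factor. We first construct a manifold $X$ and a map $c\colon X\to Y^r$ that induces an isomorphism of fundamental groups and satisfies
\begin{equation}\label{eq:class}
c_*[X]=\sum_{i=1}^ra_i\,(\iota_i)_*[Y].
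\end{equation}

For each $i$ take $|a_i|$ copies of $Y$, oriented according to the sign of $a_i$, and let $X_0$ be the connected sum of all these copies. Collapse $X_0$ to the wedge of its summands, and apply $\iota_i$ to the copies belonging to $a_i$. The resulting map $c_0\colon X_0\to Y^r$ satisfies \eqref{eq:class} and is surjective on fundamental groups.

We remove the kernel by the usual surgery on circles \cite{MilSurg}. Both groups are finitely presented, so the kernel is normally generated by finitely many elements. Represent them by disjoint embedded circles, whose normal bundles are trivial because $X_0$ is orientable. Attaching $2$-handles to $X_0\times[0,1]$ along these circles gives an oriented cobordism $W$ from $X_0$ to a manifold $X$. The map $c_0$ extends over $W$, and the extension induces an isomorphism $\pi_1(W)\cong\pi_1(Y^r)$. Seen from $X$, the cobordism has only $5$-handles, so $X$ is connected and $\pi_1(X)\cong\pi_1(W)$. The restriction of the extension to $X$ is the required map $c$.

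We now compute $D(X,Y)$. By \eqref{eq:class}, the composite of $c$ with the $i$-th projection has degree $a_i$, so $A\subset D(X,Y)$. Conversely, since $Y$ is aspherical, every map $f\colon X\to Y$ is homotopic to $F\circ c$ for some $F\colon Y^r\to Y$. Then
$$
\deg(f)=\sum_{i=1}^ra_i\deg(F\circ\iota_i),
$$
and each $\deg(F\circ\iota_i)$ is $0$ or $1$ by \eqref{eq:Y}. Suppose that two of them are non-zero. The images in $\pi_1(Y)$ of the corresponding factors of $\pi_1(Y)^r$ then have finite index and commute with each other. Their intersection is an abelian subgroup of finite index, which is impossible because $\pi_1(Y)$ surjects onto $S$. Hence $\deg(f)\in A$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:product}, it suffices to find a pair $(N_1,N_2)$ that is independent of $M_1$ and has $D(N_1,N_2)=A$.

\begin{proof}[Proof for $A\in\mathcal F$]
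Choose $g\ge2$ so that $\pi_1(M_1)$ is generated by fewer than $2g$ elements. Let $N_2=Y_g$, and let $N_1$ be given by Proposition~\ref{prop:F}, so that $D(N_1,N_2)=A$. For any map $f=(f_1,f_2)\colon M_1\times N_1\to E_g\times E_{g+1}$, Lemma~\ref{lem:E}(2) shows that
$$
f^*\omega_{N_2}=f_1^*\omega_{E_g}\cdot f_2^*\omega_{E_{g+1}}\in H^*(N_1).
$$
Thus $(N_1,N_2)$ is independent of $M_1$.
\end{proof}

\begin{proof}[Proof for $A\in\mathcal C$, and of Corollary~\ref{cor:sc}]
Choose an even $n\ge4$ with $2n>\dim M_1$. By Proposition~\ref{prop:C}, the set $A$ has an $(n,k)$-model $N_1$ for some $k$. Let $N_2=P_{n,k}$. Both manifolds are simply connected, and they were chosen using only $A$ and $\dim M_1$.

Let $\dim M<2n$ and $f\colon M\times N_1\to N_2$. The pullbacks $x_j$ of the hyperplane classes of the factors of $N_2$ are integral and satisfy $x_j^{n_j+1}=0$. By (b),
$$
f^*\omega_{N_2}=x_1^{n_1}\cdots x_k^{n_k}=a\,\omega_{N_1}\quad\text{for some }a\in A.
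$$
Taking $M$ to be a point and using (a), we get $D(N_1,N_2)=A$. Taking $M=M_1$, we see that $(N_1,N_2)$ is independent of $M_1$.
\end{proof}

\end{document}
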